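\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\newcounter{pgr}[section]
\renewcommand{\thepgr}{\thesection.\arabic{pgr}}
\newcommand{\pg}[1]{\par\bigskip\refstepcounter{pgr}\textbf{\thepgr. #1}\ }
\newcommand{\prf}{\par\medskip\textbf{Proof.}\ }
\newcommand{\step}[1]{\par\medskip\emph{#1}\ }

\title{A NOTE ON SURFACE GROUPS AND $\SL_2(2^m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the surface group analogue of Wiegold's conjecture for all the simple
groups $\SL_2(2^m)$. The conjecture says that, from genus $3$ on, the surjections
of a closed surface group onto a finite simple group are classified up to mapping
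classes by the image of the fundamental class. We show that the surjections onto
$\SL_2(2^m)$ form one orbit for all $m\ge3$ and $g\ge3$, and exactly two orbits
when $m=2$ or $g=2$. In particular, the bound on the genus is sharp. The proof
uses a classification of the orbits on Markoff surfaces over $\overline\F_2$,
which also settles the conjecture of McCullough and Wanderley on generating
pairs of $\SL_2(q)$ for every even $q$.
\end{abstract}

\maketitle

\section{The conjecture}

\pg{Surjections of surface groups.}
Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let
$$
\pi_g=\langle a_1,b_1,\dots,a_g,b_g \mid [a_1,b_1]\cdots[a_g,b_g]=1\rangle,
\qquad [a,b]=aba^{-1}b^{-1},
$$
be its fundamental group. The group $\Aut^+(\pi_g)$ of orientation-preserving
automorphisms is the mapping class group of $\Sigma_g$ with a base point; see
\cite{FM} for this and other standard facts on surfaces. Two homomorphisms
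$\pi_g\to G$ are \emph{equivalent} if they differ by an element of
$\Aut^+(\pi_g)$. Conjugate surjections are equivalent.

For finite $G$, the equivalence classes of surjections correspond to the free
orientation-preserving actions of $G$ on a connected surface with quotient
$\Sigma_g$, up to oriented equivariant homeomorphism. They also correspond to the
components of the moduli space of complex curves of genus $g$ with a connected
\'etale $G$-cover.

\pg{Definition.}
The \emph{handles} of a homomorphism $\rho:\pi_g\to G$ are the pairs
$(\rho(a_i),\rho(b_i))$. We call $\rho$ \emph{bounding} if it is equivalent to a
homomorphism with handles $(Y_1,1),\dots,(Y_g,1)$. For a surjection this means
that the action extends to a free action on a handlebody.

\pg{Free groups.}
Generating $n$-tuples of $G$ are \emph{Nielsen equivalent} if they differ by an
automorphism of the free group $F_n$. Wiegold conjectured that, for a finite
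simple group $G$ and $n\ge3$, the group $\Aut(F_n)\times\Aut(G)$ is transitive on
generating $n$-tuples. Evans \cite{Ev} proved this for $G=\SL_2(2^m)$, $m\ge2$,
and we shall use his theorem.

For $n=2$ the commutator, taken up to conjugation and inversion, is an invariant
of Nielsen equivalence. McCullough and Wanderley \cite{MW} conjectured that it is
a complete invariant for generating pairs of $\SL_2(q)$.

\pg{The conjecture.}
A surjection $\rho:\pi_g\to G$ has the invariant
$\rho_*[\Sigma_g]\in H_2(G,\Z)$. Let $G$ be a finite nonabelian simple group. The
\emph{extended Wiegold conjecture} for $G$ (see \cite[\S10]{Lu} and \cite{FL})
asserts that, for every $g\ge3$, the group $\Aut^+(\pi_g)$ is transitive on the
kernels of the surjections with a given invariant in $H_2(G,\Z)/\Out(G)$.

Dunfield and Thurston \cite{DT} proved transitivity for $g$ large in terms of
$G$. Funar and Lochak \cite{FL} showed that the conjecture fails for some linear
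groups of large rank, so the problem is to decide it family by family.

From now on $q=2^m\ge4$, $G=\SL_2(\F_q)$ and $k=\overline\F_2$. The group
$H_2(G,\Z)$ is $\Z/2$ for $q=4$ and is zero otherwise. We prove the conjecture for
these groups. More precisely, by Theorems \ref{genus2} and \ref{main}, the number
of equivalence classes of surjections $\pi_g\to G$ is as follows.
$$
\begin{array}{c|cc}
 & g=2 & g\ge3\\ \hline
q=4 & 2 & 2\\
q\ge8 & 2 & 1
\end{array}
$$

\section{Traces and transvections}

\pg{Trace triples.}\label{traces}
The \emph{triple} of a pair $(A,B)$ in $G$ is $(x,y,z)=(\tr A,\tr B,\tr AB)$, and
its \emph{field} is $\F_2(x,y,z)$. Define $s=s(A,B)$ by
$$
s^2=\tr[A,B]=\det(AB+BA)=x^2+y^2+z^2+xyz .
$$
We use the following results of Dickson \cite{Di} and Macbeath \cite{Mac}.
Every element of $\F_q^3$ is the triple of a pair. One has $s=0$ if and only if
$A$ and $B$ have a common eigenvector over $k$. If $s\ne0$, the triple determines
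the pair up to conjugation in $G$, and there are two cases. If two of $x,y,z$
vanish, the pair generates a dihedral group. Otherwise its field $F$ has at least
$4$ elements and the pair generates a conjugate of $\SL_2(F)$. In the latter case
we call the pair and its triple \emph{full}. Any subgroup of $G$ that contains a
full pair is conjugate to $\SL_2(F')$ for a subfield $F'$ with $|F'|\ge4$.

The \emph{handle moves} $(A,B)\mapsto(AB,B)$ and $(A,B)\mapsto(A,BA)$, and their
inverses, fix the commutator. Applied to a handle of $\rho$, they give an
equivalent homomorphism. On triples they act by
\begin{equation}\label{moves}
(x,y,z)\mapsto(z,y,x+yz),\qquad (x,y,z)\mapsto(x,z,y+xz).
\end{equation}
Let $\Gamma^+$ be the group generated by these two maps, and let $\Gamma$ be the
group induced by all of $\Aut(F_2)$. Then $\Gamma$ contains the permutations of
the coordinates, and $\Gamma=\Gamma^+\cup\Gamma^+\iota$, where
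$\iota(x,y,z)=(x,y,z+xy)$. It preserves $s$ and the field of a triple.

A commuting pair generates a cyclic group or a Klein four-group. In the first
case, handle moves bring it to $(Y,1)$, and also to $(1,Y)$, for any generator
$Y$. In the second case we speak of a \emph{Klein handle}. All its elements have
trace $0$, and handle moves bring it to any basis of the four-group.

\pg{Gram matrices.}\label{gram}
Let $\langle\,,\rangle$ be the determinant form on $k^2$. The elements of trace
$0$ in $\SL_2(k)$ are the transvections
$$
r_v:\ w\mapsto w+\langle w,v\rangle v,\qquad v\in k^2 .
$$
They satisfy $r_v^2=1$ and $r_vr_{tv}=r_{(1+t)v}$. The \emph{Hurwitz move}
$(r,r')\mapsto(r',r'rr')$ replaces the vectors $(v,v')$ by
$(v',v+\langle v,v'\rangle v')$. Given three transvections, put
$$
(x,y,z)=(\langle v_1,v_2\rangle,\langle v_2,v_3\rangle,\langle v_1,v_3\rangle).
$$
The two Hurwitz moves send this point to $(x,z+xy,y)$ and to $(z,y,x+yz)$.
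Comparing with \eqref{moves}, we see that they act on the entries of the Gram
matrix through the same group $\Gamma^+$ that acts on traces.

\pg{A twist in genus $2$.}\label{twist}
Put $(a,b,a',b')=(a_1,b_1,b_2,a_2)$, so that the relation of $\pi_2$ reads
$[a,b]=[a',b']$. We write a homomorphism from $\pi_2$ as $(A,B;A',B')$. It is
equivalent to $(B',A';B,A)$, so the handles may be interchanged.

The relation can also be written as $a^{-1}a'=(ba^{-1}b^{-1})(b'a'b'^{-1})$.
Hence multiplying $b$ and $b'$ on the left by $a^{-1}a'$ is an automorphism. It
acts on homology by a symplectic transvection, so it preserves orientation. We get
the equivalence
$$
\varphi:\ (A,B;A',B')\mapsto(A,WB;A',WB'),\qquad W=A^{-1}A'.
$$

\section{The one-holed torus}

Fix $s\in k^*$. Let $X_s$ be the Markoff surface $x^2+y^2+z^2+xyz=s^2$, and let
$D=\{(s,0,0),(0,s,0),(0,0,s)\}$.

\pg{Theorem.}\label{markoff}
The set $D$ is a $\Gamma^+$-orbit. Two points of $X_s(k)\setminus D$ lie in the
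same $\Gamma^+$-orbit if and only if they have the same field.

\prf
The assertion on $D$ follows from \eqref{moves}. A finite field $F\ni s$ with
$|F|\ge4$ has a generator $x\ne s$ over $\F_2$. The point $(x,0,x+s)$ of
$X_s\setminus D$ has field $F$ and is fixed by $\iota$. Hence it is enough to
prove the theorem for $\Gamma$.

For $Q\ge4$ with $s\in\F_Q$, put $\OO_Q=X_s(\F_Q)\setminus D$. We shall show that
every nonempty finite $\Gamma$-invariant set $\OO\subset X_s(k)\setminus D$ is a
symmetric difference of sets $\OO_Q$. Membership in $\OO$ then depends only on the
field of a point. Since all orbits are finite, this proves the theorem.

\step{Step 1. Power sums.}
For $x\in k^*$, let $N(x)$ be the set of $y\in k^*$ such that $(x,y,z)\in\OO$ for
some $z$. For $i,j\ge1$ put
$$
R_j(x)=\sum_{y\in N(x)}y^j,\qquad M(i,j)=\sum_{x\in k^*}x^iR_j(x).
$$
Then $R_{2j}=R_j^2$. Since $y\in N(x)$ if and only if $x\in N(y)$, we have
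$M(i,j)=M(j,i)$. Put also
$$
S=\{x:(x,0,x+s)\in\OO\},\qquad p_d=\sum_{x\in S}(x/s)^d .
$$
Then $0\notin S$, $S+s=S$ and $p_{2d}=p_d^2$.

Fix $x=\lambda+\lambda^{-1}\ne0$ and put $\tau=1+s/x$. In the coordinates given by
$y=u+v$, $z=\lambda u+\lambda^{-1}v$, the fibre of $X_s$ over $x$ is the conic
$uv=\tau^2$. The map $\iota$ interchanges $u$ and $v$. The second map in
\eqref{moves} sends $(u,v)$ to $(\lambda u,\lambda^{-1}v)$. Therefore the sum
$P_j(x)$ of $u^j$ over the fibre of $\OO$ vanishes unless $\lambda^j=1$. In
particular, $P_1=0$.

For odd $j$ we have $y^j=f_j(u)+f_j(v)$, where
$$
f_j(u)=\sum_{i<j/2}\binom ji\tau^{2i}u^{j-2i}.
$$
Each $y\in N(x)$ comes from exactly two points $(u,v)$, $(v,u)$ of the fibre of
$\OO$. The only other possible point of that fibre is $u=v=\tau$, and it is
present exactly when $x\in S$. As $f_j(\tau)=2^{j-1}\tau^j$, we obtain
\begin{equation}\label{RP}
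R_1=\tau\cdot\mathbf 1_S,\qquad
R_j=\sum_{i<j/2}\binom ji\tau^{2i}P_{j-2i}\quad(j\ge3\text{ odd}).
\end{equation}
Raising the first formula to the power $2^r$ gives
\begin{equation}\label{key}
M(2^r,j)=M(j,2^r)=s^j(p_j+p_{j-2^r}).
\end{equation}
The function $R_3=P_3$ vanishes outside $x=1$, so $M(1,3)=M(2,3)$. By \eqref{key},
$p_1=p_2=p_1^2$. Thus $\epsilon=p_1$ lies in $\F_2$.

\step{Step 2. The level.}
Some $N(x)$ is nonempty, because every point outside $D$ has two nonzero
coordinates. By the Vandermonde determinant in the elements $y^2$, $y\in N(x)$,
there is an odd $n\ge3$ with $R_n\ne0$. We call the least such $n$ the
\emph{level} of $\OO$. By \eqref{RP}, $P_j=0$ for odd $j<n$, and $R_n=P_n$. So
$R_n$ is supported on
$$
\Lambda_n=\{\lambda+\lambda^{-1}:\lambda^n=1,\ \lambda\ne1\},
$$
a set of $(n-1)/2$ nonzero elements.

Call $j$ \emph{void} if its odd part lies strictly between $1$ and $n$. For void
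$j$ we have $R_j=0$, and hence $p_j=p_{j-1}$ by \eqref{key}. Every $d$ with
$1\le d<n$ is void or a power of $2$. By induction, $p_d=\epsilon$ for these $d$.
The symmetry of $M$ and \eqref{key} now give, for $1\le i<n$,
\begin{equation}\label{first}
M(i,n)=\begin{cases}\theta&\text{if $i$ is a power of $2$,}\\
0&\text{otherwise,}\end{cases}
\qquad\text{where }\theta=s^n(p_n+\epsilon).
\end{equation}
By Vandermonde again, these equations determine $R_n$ from $\theta$. In
particular, $\theta\ne0$.

If $n+1$ were not a power of $2$, it would be void. We would then have
$p_n=p_{n+1}=p_{(n+1)/2}^2=\epsilon$, contrary to $\theta\ne0$. Hence
$$
n=Q-1,\qquad Q=2^l\ge4 .
$$

\step{Step 3. We show that $\theta=1$ and $s\in\F_Q$.}
Let $x=\lambda+\lambda^{-1}\in\Lambda_n$. Then $\lambda\in\F_Q$, so $x^n=1$.
The element $x^{-1}=(1+\lambda)^{-1}+(1+\lambda)^{-2}$ has trace $0$ from $\F_Q$
to $\F_2$. Multiplying this trace by $x^{Q/2}$, we get
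$$
1=\sum_{r=0}^{l-2}x^{Q/2-2^r}.
$$
Exactly one exponent here is a power of $2$. So \eqref{first} gives
$\sum_xR_n(x)=\theta$. It follows that $M(2n,n)=\theta$ and $M(n,2n)=\theta^2$,
whence $\theta=1$. Thus $R_n$ is the same function for all invariant sets of
level $n$. Moreover,
$$
p_n=\epsilon+s^{-n},\qquad p_{2n}=\epsilon+s^{-2n}.
$$

We claim that $p_d=\epsilon$ for all other $d$ with $1\le d\le2n$. This is known
for $d<n$, and follows by squaring for even $d<2n$. If $d$ is odd and $n<d<2n-1$,
then $d+1$ is void, so $p_d=p_{d+1}=\epsilon$. Finally, $x^Q=x$ on $\Lambda_n$
gives $M(1,2n)=M(Q/2,n)^2=1$. By \eqref{key},
$p_{2n-1}=p_{2n}+s^{-2n}=\epsilon$.

The set $S/s$ is invariant under $t\mapsto t+1$. In particular its cardinality is
even, so $p_0=0$. Summing over it the identity
$$
(t+1)^{2Q-1}+t^{2Q-1}=1+t+\dots+t^{2n},
$$
we obtain $0=s^{-n}+s^{-2n}$. So $s^{Q-1}=1$, that is, $s\in\F_Q$.

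\step{Step 4. Raising the level.}
The set $\OO_Q$ is now defined. Consider its fibre over
$x=\lambda+\lambda^{-1}\in\F_Q^*$. If $\lambda\in\F_Q$, the nonzero values of $u$
run once through $\F_Q^*$. If $\lambda\notin\F_Q$, the fibre is given by $v=u^Q$,
$u^{Q+1}=\tau^2$, $u\neq0$. The set of these $u$ is stable under the $(Q+1)$-st
roots of unity. By \eqref{RP}, $\OO_Q$ has level $n$, and its function $R_n$ is
the indicator function of $\Lambda_n$. By Step 3, the same is true of $\OO$.

Choose a finite field $F\supset\F_4$ with $\OO\subset F^3$. We have just seen that
$\Lambda_n\subset F$. For $Q\ge8$ the set $\Lambda_n$ has $Q/2-1>\sqrt Q$
elements, so it generates $\F_Q$. In every case $\F_Q\subset F$.

The functions $R_j$ are additive under symmetric difference of invariant sets.
Hence the symmetric difference of $\OO$ and $\OO_Q$ is an invariant subset of
$F^3$ which is empty or has a larger level. All levels that occur in $F^3$ are
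less than $|F|$, so the process terminates. \qed

\pg{Corollary.}\label{pairs}
(a) Two generating pairs of $G$ are Nielsen equivalent if and only if their
commutators have the same trace. Thus the conjecture of McCullough and Wanderley
holds for $G$.

(b) Let $(A,B)$ be a full pair with field $F$. Handle moves can give either member
of the pair any trace $x\ne s$ that generates $F$. In particular, they can give it
order $|F|+1$.

(c) Every $\Gamma^+$-orbit in $k^3$ contains a point with $x=0$.

\prf
By the theorem, two generating pairs with the same $s$ can be moved to have the
same triple. They are then conjugate, and conjugation of a generating pair is
induced by an inner automorphism of $F_2$. This proves (a).

For (b), use the triples $(x,0,x+s)$ and $(0,x,x+s)$. If $x$ is the trace of an
element of order $|F|+1$, then $x$ generates $F$, and $x^2\ne x$ is another such
trace. One of the two differs from $s$.

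For $s\ne0$, part (c) follows from the theorem. For $s=0$, the triple is that of
a pair of diagonal matrices. They generate a cyclic group, so the pair can be
moved to $(1,Y)$. \qed

\section{Sums of tori}

\pg{Theorem.}\label{tori}
Every homomorphism $\rho:\pi_g\to\SL_2(k)$ is equivalent to one whose handles are
all commuting pairs.

\prf
It suffices to show, for $g\ge2$, that $\rho$ kills an essential simple closed
curve. Indeed, if this curve is nonseparating, then $\rho$ also kills the boundary
of a one-holed torus that contains it. So we may take the curve separating. Cut
along it, cap the two pieces with discs, and use induction on $g$. This yields $g$
disjoint one-holed tori in $\Sigma_g$ whose boundaries are killed. A mapping class
puts them in standard position.

Suppose first that the image of $\rho$ fixes a line. The character by which it
acts on this line has finite cyclic image. Using the action of
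$\mathrm{Sp}_{2g}(\Z)$, we can make the character trivial on $a_1$ and $b_1$.
The first handle is then unipotent, so $[a_1,b_1]$ is killed.

Now suppose that $\rho$ fixes no line and kills no essential simple closed curve.
Let $(A_i,B_i)$ be the handles. By \ref{pairs}(c) we may assume that $\tr A_i=0$
for all $i$. Cut $\Sigma_g$ along $a_1,\dots,a_g$. We get a sphere with $2g$ holes,
whose boundary loops go to the transvections $A_i$ and $B_iA_i^{-1}B_i^{-1}$.

Consider more generally a sphere with $d\ge2$ holes in $\Sigma_g$, bounded by
essential curves. Suppose that its boundary loops go to transvections
$r_{v_1},\dots,r_{v_d}$ with product $1$. We claim that the vectors $v_i$, which
are nonzero by assumption, span one line. This is clear for $d=2$. Let $d\ge3$.
Hurwitz moves only change the choice of boundary loops, and they preserve the span
of the $v_i$. By \ref{gram} and \ref{pairs}(c) we may assume that
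$\langle v_1,v_2\rangle=0$. Then $r_{v_1}r_{v_2}=r_v$ with $v\in kv_1=kv_2$. The
simple curve around the first two holes is essential, so $v\ne0$. Cutting along it
leaves a sphere with $d-1$ holes, and the claim follows by induction.

Thus all $A_i$ and $B_iA_i^{-1}B_i^{-1}$ are nontrivial transvections with the
same fixed line. Then every $B_i$ fixes this line too, a contradiction. \qed

\pg{Moves.}\label{slides}
Suppose that all handles of $\rho$ are commuting pairs. Every element of
$\Aut^+(\pi_2)$ comes from a homeomorphism that fixes a disc. So we may apply any
equivalence in genus $2$ to two adjacent handles. In particular, we may permute
the handles, and then apply such equivalences to any two of them.

Conjugating two handles by an element of the first leaves the first unchanged.
Also, if $A$ and $B$ commute, then $\varphi$ followed by a handle move gives
$$
(A,B;1,Y)\sim(A,A^{-1}B;1,A^{-1}Y)\sim(A,B;1,A^{-1}Y).
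$$
Therefore, if $H$ is the group generated by all handles but one, the remaining
handle may be conjugated by any element of $H$. If that handle is $(Y,1)$, then $Y$
may be multiplied on either side by any element of $H$. In particular, when the
handles are $(Y_1,1),\dots,(Y_g,1)$, all Nielsen moves on $(Y_1,\dots,Y_g)$ give
equivalent homomorphisms.

\section{Genus $2$}

\pg{Klein handles.}\label{klein}
Put $U_\alpha=\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$.
After conjugation, a Klein handle generates $\{U_\alpha:\alpha\in V\}$, where
$V\subset\F_q$ is an additive subgroup of order $4$. Let $(Y,B)$ be a commuting
pair, where $Y$ has trace $t$ and lower left entry $\gamma\ne0$. Consider
$(Y,B;U_\alpha,U_{\alpha+\beta})$. By handle moves, $\alpha,\beta$ can be any basis
of $V$. Applying $\varphi$ gives
$$
(Y,\ Y^{-1}U_\alpha B;\ U_\alpha,\ Y^{-1}U_\beta).
$$
The new second handle has the triple
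$(0,\,t+\beta\gamma,\,t+\alpha\gamma+\beta\gamma)$, so both new handles have
$s=\alpha\gamma\ne0$. If $B=1$, the new first handle has the triple
$(t,\,t+\alpha\gamma,\,0)$. We read off the following.

(i) The second handle can be made full. Take $\alpha=t/\gamma$ if this is a
nonzero element of $V$, and any basis otherwise.

(ii) If $B=1$ and $t\ne0$, the first handle can be made full, with a field that
contains $t$. Take $\alpha\ne t/\gamma$.

(iii) If $B=1$ and $t\notin\gamma V$, both handles are full.

(iv) If $(Y,B)$ is a lower triangular Klein handle, both handles are full. Indeed,
$t=0$, and the first triple is $(0,\alpha(\gamma+\delta),\alpha\delta)$, where
$\delta\ne0,\gamma$ is the lower left entry of $B$.

\pg{A three-dimensional space.}\label{space}
Let $(X|Y)=\det(X+Y)+\det X+\det Y$. This is a nondegenerate alternating form on
$2\times2$ matrices over $\F_q$, and $(X|Y)=\tr X^{-1}Y$ for $X\in G$. Suppose
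that $(A,B;A',B')$ has commutator $c=[A,B]=[A',B']$ of trace $s^2\ne0$. Put
$$
h=1+c,\qquad E=h^\perp .
$$
Then $\det h=s^2$, $\dim E=3$ and $h\in E$. An element $X\in G$ lies in $E$ if and
only if $\tr X^{-1}c=\tr X$. Hence $E$ contains $B^{-1}$, all $AB^j$ and all
$A'B'^j$. The first handle of $\varphi(A,B;A',B')$ has the triple
\begin{equation}\label{newtriple}
\bigl(\tr A,\ (AB^{-1}|A'),\ (B^{-1}|A')\bigr).
\end{equation}

\pg{Theorem.}\label{genus2}
There are exactly two equivalence classes of surjections $\pi_2\to G$. The
bounding surjections form one of them. A surjection is bounding if and only if it
is equivalent to one with two full handles.

\prf
\emph{Step 1. All bounding surjections are equivalent.}
By \ref{slides} and \ref{pairs}(a), the class of a surjection $(X,1;XW,1)$ depends
only on $s=s(X,W)\in\F_q^*$. Suppose that $W$ has odd order $2j+1$. Apply
$\varphi$, then a handle move, then $\varphi^j$:
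$$
(X,1;XW,1)\sim(X,W;XW,W)\sim(X,W;XW^2,W)\sim(X,1;XW^2,1).
$$
If $\tr W=\xi$, then $W^2=\xi W+1$, so $s(X,W^2)=\xi s$. Let $\xi$ generate the
group $\F_q^*$. For every $s\ne0,\xi$ there is a generating pair $(X,W)$ with the
triple $(0,\xi,\xi+s)$. Here $W$ has odd order, so $s$ and $\xi s$ give the same
class. The chain $\xi^2,\xi^3,\dots,\xi^q=\xi$ now connects all values of $s$.

Note that both handles of $(X,W;XW,W)$ are full.

\step{Step 2. A nonbounding surjection is equivalent to one whose first handle
generates $G$.}
By Theorem \ref{tori}, it is equivalent to one with commuting handles. One of them
is a Klein handle, since the surjection is not bounding. Make it the second
handle, and make it upper triangular. The first handle is not upper triangular, so
after a handle move \ref{klein}(i) applies. Thus the class has a member with a
full handle.

Choose a member $(A,B;A',B')$ whose first handle is full, with a field $F$ that is
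as large as possible. Suppose that $F\ne\F_q$. We may assume that $A,B$ generate
$\SL_2(F)$, that $x=\tr A$ generates $F$ (by \ref{pairs}(b)), and that
$A'\notin\SL_2(F)$. Since $(B^{-1}|AB^{-1})=x\ne0$, the matrices
$B^{-1},AB^{-1},h$ form a basis of $E$. Write
$$
A'=\mu B^{-1}+\nu AB^{-1}+\eta h,\qquad\text{so that}\qquad
1=\mu^2+\mu\nu x+\nu^2+\eta^2s^2 .
$$
If $\mu,\nu\in F$, then $\eta\in F$ and $A'\in\SL_2(F)$. So $\mu,\nu$ are not both
in $F$.

Apply $\varphi$. By \eqref{newtriple}, the new first handle has the triple
$(x,\mu x,\nu x)$. Its field strictly contains $F$, and it has at most one zero
coordinate. By maximality it is not full, so the new commutator has trace $0$.
Each new handle therefore fixes a line over $k$. If the new commutator were not
$1$, both lines would be its unique fixed line, which contradicts surjectivity.
So both new handles commute.

The first new handle contains $A$, so it is cyclic and can be moved to $(Y,1)$.
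Traces of powers of $Y$ are polynomials in $\tr Y$, so $\F_2(\tr Y)$ strictly
contains $F$. The second new handle is a Klein handle, since the surjection is not
bounding. Its fixed line is not fixed by $Y$. Now \ref{klein}(ii) contradicts the
maximality of $F$.

\step{Step 3. If the first handle generates $G$ and the second is full, the
surjection is bounding.}
By \ref{pairs}(b) we may assume that $B$ has order $q+1$ and that $\tr B'\ne0$.
Let $\Pi\subset E$ be the plane spanned by $A'$ and $A'B'$. As $(A'|A'B')\ne0$, we
have $E=\Pi\oplus\F_qh$.

The trace is a nonzero linear form on $\Pi$, because the second handle is full.
The form $(B^{-1}|\,\cdot\,)$ kills $h$. Its values at $A$ and $AB^{-1}$ are
$\tr AB$ and $\tr A$, which are not both zero. So it is also nonzero on $\Pi$.
In characteristic $2$, a line through the origin contains at most one matrix of
determinant $1$, while $\Pi$ contains at least three matrices $A'B'^j$. After a
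handle move we may therefore assume that
$$
\tr A'\ne0,\qquad \tr A'B\ne0 .
$$

In particular, $B^{-1}$ and $A'$ span a plane in $E$. It meets the plane
$A\cdot\F_q[B]\subset E$ in a nonzero element $AZ$. The algebra $\F_q[B]$ is a
field, and its elements of determinant $1$ are the powers of $B$. After rescaling,
$Z$ is a power of $B$. The matrix $AZB$ is a linear combination of $1$ and $A'B$,
so it commutes with $A'B$.

Replace $A$ by $AZB$, using handle moves, and apply $\varphi$. The first handle now
commutes, and hence so does the second. The groups they generate contain $A'B$ and
$A'$ respectively, so neither is a Klein four-group. Both are cyclic, and the
surjection is bounding.

\step{Step 4. All surjections whose first handle generates $G$ and whose second
handle is not full are equivalent.}
The triple of the second handle lies in $D$, so we may take it to be $(s,0,0)$.
Then $B'$ inverts $A'$. Hence $c=A'^2$ and $h=sA'$.

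Fix the trace $x_0$ of an element of order $q+1$. We first reduce to $s=x_0$. If
$s\ne x_0$, arrange that $\tr A=x_0$ and apply $\varphi$. By \eqref{newtriple},
the first handle acquires the triple $(x_0,0,0)$. The other handle is not
dihedral, for otherwise both handles would normalize the cyclic group generated by
their commutator. So it is full. Its field contains $x_0$, so it generates $G$.
Interchanging the handles completes the reduction.

Take two such surjections with $s=x_0$. By Theorem \ref{markoff} we may assume
that corresponding handles have equal triples. After conjugation their first
handles coincide. Their second handles then have the same commutator $c$, and are
conjugate by an element that centralizes $c$. But $c$ has order $q+1$, so it
generates its centralizer in $G$. Conjugation of the second handle by $c$ is a
Dehn twist along the separating curve. So the two surjections are equivalent.

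\step{Step 5. There is a class in which no member has two full handles.}
Let
$$
\Delta=\langle r_1,\dots,r_6\mid r_1^2=\dots=r_6^2=r_1\cdots r_6=1\rangle .
$$
The hyperelliptic cover identifies $\pi_2$ with the subgroup of words of even
length, by
$$
a=r_1r_2,\quad b=r_3r_2,\quad a'=r_6r_5,\quad b'=r_4r_5 .
$$
Every mapping class in genus $2$ lifts a mapping class of the sphere with six
marked points \cite{BH}. So every element of $\Aut^+(\pi_2)$ extends to an
automorphism of $\Delta$ that permutes the conjugacy classes of the $r_i$.

It follows that the property of extending to a homomorphism $\Delta\to G$ that
kills some $r_i$ is invariant under equivalence. For a surjection with this
property, one handle lies in a group generated by at most two involutions, so it
is not full.

To construct one, let $r$ be the transpose of $U_1$, and let $\beta$ generate
$\F_q$. Send $r_1,\dots,r_6$ to
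$$
r,\quad r,\quad 1,\quad U_1,\quad U_\beta,\quad U_{1+\beta}.
$$
The restriction to $\pi_2$ is $(1,r;U_1,U_{1+\beta})$. Its image contains the pair
$(U_1,rU_\beta)$ with the triple $(0,\beta,1+\beta)$, so it is all of $G$.

\medskip
By Steps 1--4, the bounding surjections form one class and there is at most one
other. The bounding class has a member with two full handles, so Step 5 provides
the other class. \qed

\section{Genus $g\ge3$}

\pg{Theorem.}\label{main}
Let $g\ge3$. If $q\ge8$, all surjections $\pi_g\to G$ are equivalent and bounding.
If $q=4$, they form two classes, which are distinguished by their invariants in
$H_2(G,\Z)$. In particular, the extended Wiegold conjecture holds for $\SL_2(2^m)$
for every $m\ge2$.

\prf
By Theorem \ref{tori}, we may assume that all handles commute. We use the moves
of \ref{slides} freely.

\step{Step 1. Two Klein handles can be replaced by two cyclic handles.}
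If they fix the same line, an element of some third handle moves this line, and we
conjugate one of the two by that element. So we may assume that they fix different
lines. After a global conjugation, one is lower triangular and the other is upper
triangular.

By \ref{klein}(iv), the homomorphism from $\pi_2$ that they define is equivalent
to one with two full handles. Its image is a conjugate of some $\SL_2(F)$ with
$|F|\ge4$. By Theorem \ref{genus2} for that group, it is bounding. We may
therefore assume that there is at most one Klein handle.

\step{Step 2. The case of one Klein handle.}
Let it generate $K=\{U_\alpha:\alpha\in V\}$, and let the other handles be
$(Y_2,1),\dots,(Y_g,1)$. We may assume that $Y_2$ is not upper triangular. By
\ref{klein}(i), the group $H=\langle K,Y_2\rangle$ is a conjugate of $\SL_2(F)$
with $|F|\ge4$. If $q=4$, then $H=G$, and we can make $Y_3=\dots=Y_g=1$.

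Let $q\ge8$. We first arrange that $|F|\ge8$. If $|F|=4$, then $K$ is a Sylow
subgroup of $H$, and after conjugation $H=\SL_2(\F_4)$ and $V=\F_4$. Some $Y_i$,
say $Y_3$, has an entry $\gamma\notin\F_4$. Multiplying $Y_3$ on the left or right
by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in H$ as needed, we
move $\gamma$ to the lower left corner. By \ref{klein}(i), the group
$\langle K,Y_3\rangle$ contains a full pair with $s=\alpha\gamma\notin\F_4$.
Interchanging $Y_2$ and $Y_3$ gives $|F|\ge8$.

The Sylow $2$-subgroup of $H$ that contains $K$ now consists of at least eight
matrices $U_\beta$. Multiplying $Y_3$ by $Y_2$ if necessary, we may assume that its
lower left entry $\gamma$ is nonzero. Replacing $Y_3$ by $Y_3U_\beta$ keeps
$\gamma$ and adds $\beta\gamma$ to the trace. As $|V|=4$, we can achieve
$\tr Y_3\notin\gamma V$. By \ref{klein}(iii) and Theorem \ref{genus2}, applied as
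in Step 1, the Klein handle and $(Y_3,1)$ can be replaced by two cyclic handles.

\step{Step 3. The case of cyclic handles.}
If the handles are $(Y_1,1),\dots,(Y_g,1)$, then $(Y_1,\dots,Y_g)$ generates $G$.
By the theorem of Evans, this tuple is Nielsen equivalent to one of the form
$(X,X',1,\dots,1)$.

\medskip
We have shown that every surjection is equivalent to a surjection in genus $2$
followed by $g-2$ trivial handles. For $q\ge8$ this surjection in genus $2$ can be
taken bounding, so Theorem \ref{genus2} gives exactly one class.

For $q=4$ the same theorem gives at most two classes. A bounding surjection has
invariant $0$. The example in Step 5 of \ref{genus2}, followed by trivial handles,
has one Klein handle, and its other handles are cyclic. The preimage of a Klein
four-group in the double cover of $G\cong A_5$ is the quaternion group. So this
surjection does not lift to the double cover, and its invariant is nonzero. \qed

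\pg{Corollary.}
Let $m\ge3$ and $g\ge3$. The moduli space of complex curves of genus $g$ with a
connected \'etale $\SL_2(2^m)$-cover is connected. The group $\SL_2(2^m)$ has
exactly one free orientation-preserving action on a connected surface with
quotient $\Sigma_g$, and it extends to a free action on a handlebody. For $g=2$
there are two components and two actions, and only one of the actions extends.
\qed

\pg{Remarks and attributions.}
Wiegold's conjecture for free groups was proved by Gilman \cite{Gi} for
$\PSL_2(p)$ and by Evans \cite{Ev} for the groups considered here. For surfaces,
the closest earlier result is the theorem of Dunfield and Thurston \cite{DT}, in
which the genus must be large in terms of the group.

McCullough and Wanderley \cite{MW} checked their conjecture by computer for
$q\le101$, which covers the case $q=2$ omitted above. They proved it when $q-1$ is
prime and $q+1$ is three times a prime, and for even $q$ they reduced it to the
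statement on triples. For Markoff surfaces over prime fields, see Bourgain,
Gamburd and Sarnak \cite{BGS}, Chen \cite{Ch1,Ch2}, Martin \cite{Ma} and Jiang
\cite{Ji}.

The idea of limiting the number of invariant sets through linear relations among
sums of polynomials over them is Martin's \cite{Ma}. The coordinates that
diagonalize a twist on a conic are standard, see \cite{BGS}. Reading the Gram
matrix of a system of reflection vectors as a system of $\SL_2$ traces is a
familiar device for Stokes matrices, see \cite{DM} and \cite{Go}; paragraph
\ref{gram} is its form in characteristic $2$.

Characteristic $2$ is used throughout, most importantly in the identities
$R_{2j}=R_j^2$ and \eqref{RP}. We make no claim for odd $q$.

\begin{thebibliography}{BGS}

\bibitem[BH]{BH} J. Birman, H. Hilden, \emph{On the mapping class groups of closed
surfaces as covering spaces}, Ann. of Math. Studies 66 (1971), 81--115.

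\bibitem[BGS]{BGS} J. Bourgain, A. Gamburd, P. Sarnak, \emph{Markoff triples and
strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016), 131--135.

\bibitem[Ch1]{Ch1} W. Chen, \emph{Nonabelian level structures, Nielsen
equivalence, and Markoff triples}, Ann. of Math. 199 (2024), 301--443.

\bibitem[Ch2]{Ch2} W. Chen, \emph{Stable reduction and large Nielsen orbits on
generalized Markoff surfaces}, arXiv:2610.16407.

\bibitem[Di]{Di} L. E. Dickson, \emph{Linear groups, with an exposition of the
Galois field theory}, Teubner, 1901.

\bibitem[DM]{DM} B. Dubrovin, M. Mazzocco, \emph{Monodromy of certain
Painlev\'e-VI transcendents and reflection groups}, Invent. Math. 141 (2000),
55--147.

\bibitem[DT]{DT} N. Dunfield, W. Thurston, \emph{Finite covers of random
3-manifolds}, Invent. Math. 166 (2006), 457--521.

\bibitem[Ev]{Ev} M. J. Evans, \emph{$T$-systems of certain finite simple groups},
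Math. Proc. Cambridge Philos. Soc. 113 (1993), 9--22.

\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem[FL]{FL} L. Funar, P. Lochak, \emph{Profinite completions of Burnside-type
quotients of surface groups}, arXiv:1702.07866.

\bibitem[Gi]{Gi} R. Gilman, \emph{Finite quotients of the automorphism group of a
free group}, Canad. J. Math. 29 (1977), 541--551.

\bibitem[Go]{Go} V. Golyshev, \emph{A remark on minimal Fano threefolds}, arXiv
preprint, 2008.

\bibitem[Ji]{Ji} M. Jiang, \emph{An explicit uniform connectivity bound for
generalized Markoff graphs}, arXiv:2611.24452.

\bibitem[Lu]{Lu} A. Lubotzky, \emph{Dynamics of $\Aut(F_n)$ actions on group
presentations and representations}, arXiv:1109.0155.

\bibitem[Mac]{Mac} A. M. Macbeath, \emph{Generators of the linear fractional
groups}, Proc. Sympos. Pure Math. 12 (1969), 14--32.

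\bibitem[Ma]{Ma} D. E. Martin, \emph{Markoff triples and Nielsen equivalence in
$\SL_2(\F_p)$}, arXiv:2510.07577.

\bibitem[MW]{MW} D. McCullough, M. Wanderley, \emph{Nielsen equivalence of
generating pairs of $\SL(2,q)$}, Glasgow Math. J. 55 (2013), 481--509.

\end{thebibliography}

\end{document}
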